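\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}

\title{Approximating Steiner Tree and Subset TSP\\ on Disk and Pseudodisk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
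\maketitle

\begin{abstract}
Kisfaludi-Bak and Marx [STOC'26] gave efficient approximation schemes for unweighted Steiner Tree and Subset TSP on intersection graphs of similarly sized connected fat polygons. They left open the cases of disks of arbitrary radii and of pseudodisks. We prove the following.
\begin{enumerate}
\item Steiner Tree has an efficient approximation scheme on pseudodisk graphs, and hence on all disk graphs. It runs in time $2^{2^{O(1/\eps^2)}}\cdot n^{O(1)}$.
\item On similarly sized connected fat objects, Steiner Tree has an efficient approximation scheme even with arbitrary vertex weights. It runs in time $2^{2^{O(1/\eps)}}\cdot n^{O(1)}$.
\item On disk graphs, Subset TSP is NP-hard to approximate within a factor $1+c/\log n$, for some constant $c>0$. Thus their running time $2^{\poly(1/\eps)}\cdot n^{O(1)}$ is not attainable for disks unless NP has quasi-polynomial algorithms.
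\end{enumerate}
Our algorithms construct no spanner and need no geometric representation of the input graph.
\end{abstract}

\section{Introduction}

Steiner Tree and Subset TSP ask for the cheapest tree and the shortest closed walk through a given set of terminals. Both are APX-hard in general graphs. In planar graphs, Klein~\cite{Klein06} and Borradaile, Klein, and Mathieu~\cite{BKM09} showed that they have \emph{efficient polynomial-time approximation schemes} (EPTASs), that is, $(1+\eps)$-approximation algorithms with running time $f(\eps)\cdot n^{O(1)}$. These algorithms first compute a \emph{spanner}, a subgraph of cost $O_\eps(\OPT)$ that contains a near-optimal solution, and then contract a cheap part of it to reach bounded treewidth.

Geometric intersection graphs are harder for this method: they contain large cliques, and two paths can cross without sharing a vertex. Byrka et al.~\cite{Byrka} carried it out for Steiner Tree on map graphs. More recently, Kisfaludi-Bak and Marx proved the following.

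\begin{theorem}[EPTASs for similarly sized fat objects \cite{KM26}]\label{thm:KM}
Given an unweighted intersection graph of similarly sized connected fat polygons with its representation, a $(1+\eps)$-approximate solution can be found
\begin{enumerate}
\item for Subset TSP in time $2^{O(\eps^{-5}\log(1/\eps))}\cdot n^{O(1)}$, and
\item for Steiner Tree in time $2^{O(\eps^{-33})}\cdot n^{O(1)}$.
\end{enumerate}
\end{theorem}

They also showed that both problems are APX-hard for fat objects of unrestricted sizes. Their hard instances use polygons that cross each other many times, and they state the cases of disks and pseudodisks as open. For disks of arbitrary radii, exact algorithms for Steiner Tree have been studied~\cite{BEMW}, but we know of no approximation scheme. String graphs are now known to have planar emulators of constant distortion~\cite{Davies,CCTZ}. This alone cannot give a scheme, since the hard instances just mentioned are string graphs.

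The second restriction in Theorem~\ref{thm:KM} is that vertices have unit weight. Vertex-weighted Steiner Tree on unit disk graphs has constant-factor approximations~\cite{Zou}. It also has a scheme in the special case where the terminals can be connected by paths of bounded weight~\cite{Li}.

\subsection{Our results}

Our main result answers the open question for Steiner Tree. Throughout, $n$ is the size of the input.

\begin{theorem}[Steiner Tree EPTAS for pseudodisks]\label{thm:disks}
Given $\eps>0$, an unweighted pseudodisk graph $G$, and terminals $T\subseteq V(G)$, we can find a $(1+\eps)$-approximate Steiner tree in time $2^{2^{O(1/\eps^2)}}\cdot n^{O(1)}$.
\end{theorem}

The same method allows vertex weights on the class of Theorem~\ref{thm:KM}, and on a larger class. Call a graph \emph{$\iota$-packed} if, for every vertex $v$, the vertices within distance $2$ of $v$ contain no independent set of size more than $\iota$. By an area argument, intersection graphs of similarly sized connected fat objects are $O(1)$-packed string graphs.

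\begin{theorem}[Vertex-weighted Steiner Tree EPTAS]\label{thm:weights}
Fix $\iota\geq 2$. Given $\eps>0$, an $\iota$-packed string graph $G$ with nonnegative integer vertex weights, and terminals $T\subseteq V(G)$, we can find a $(1+\eps)$-approximate minimum-weight Steiner tree in time $2^{2^{O_\iota(1/\eps)}}\cdot n^{O(1)}$.
\end{theorem}

Both algorithms take only the abstract graph as input. For Subset TSP we show that Theorem~\ref{thm:KM} does not extend to disks.

\begin{theorem}[Hardness of Subset TSP for disks]\label{thm:hard}
There is a constant $c>0$ such that unweighted Subset TSP on disk graphs is NP-hard to approximate within a factor $1+c/\log n$, even when the disks are given.
\end{theorem}

Taking $\eps=\Theta(1/\log n)$ gives two consequences. There is no scheme with running time $2^{\poly(1/\eps,\log n)}$ unless NP has quasi-polynomial algorithms; this covers both $2^{\poly(1/\eps)}\cdot n^{O(1)}$ and $n^{\poly(1/\eps)}$. Under the Exponential Time Hypothesis, there is no scheme with running time $2^{2^{o(1/\eps)}}\cdot n^{O(1)}$.

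\begin{remark}
Two gaps remain. Our running times are doubly exponential in $1/\eps$, so Theorem~\ref{thm:KM} is faster where it applies, and we do not know whether single-exponential dependence is possible for Steiner Tree on disk graphs. Also, Theorem~\ref{thm:hard} stops short of APX-hardness: it does not exclude a doubly exponential scheme for Subset TSP.
\end{remark}

\subsection{Organization}

Section~\ref{sec:overview} describes the ideas and their origins, and Section~\ref{sec:prelim} collects definitions and the results we cite. Section~\ref{sec:scales} reduces Theorems~\ref{thm:disks} and~\ref{thm:weights} to an additive approximation for a problem with penalties. That problem is solved in Sections~\ref{sec:pieces}--\ref{sec:groups}. Section~\ref{sec:lower} proves Theorem~\ref{thm:hard} and can be read on its own.

\section{Overview}\label{sec:overview}

\subsection{EPTAS for Steiner Tree}

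The algorithms of~\cite{KM26} partition the objects into cliques, each adjacent to a bounded number of others. Their sparsification, spanner, and contraction steps all use this partition. Disk graphs have no such partition, since one disk can meet arbitrarily many disjoint disks. We instead divide the \emph{terminals} into groups of bounded size and solve each group exactly.

\paragraph*{Separating scales.} We sort the vertices by their distance from the terminals and cut at thresholds in geometric progression with ratio $2^{\Theta(1/\eps)}$. Between two thresholds, components of a partial solution can be joined at a known price $\lambda$ each. Global connectivity is thus replaced by a penalty of $\lambda$ per component. This is Baker's shifting~\cite{Baker} on a logarithmic scale; scales are also separated in this spirit for planar facility location in~\cite{CPP}.

\paragraph*{Buying separators.} In the penalty problem we can afford a set $X$ of short paths such that every component of $G-N[X]$ has few terminals. This step works in all string graphs. The components still interact, because a neighbor of $X$, which we call a \emph{facility}, can connect trees in many of them to $X$ and is paid for once. This sharing can encode Vertex Cover, as in the hardness proofs of~\cite{KM26}.

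\paragraph*{Sparsifying the sharing.} A pseudodisk may touch many components. We use a potential that sums the connection costs of all small sets of terminals in a common component, and we buy any facility that lowers it substantially. Greedy purchases of a related kind appear in~\cite{DFKMTV}. Afterwards each facility touches only a bounded number of the regions that a suitable near-optimal solution uses.

\paragraph*{Grouping.} These regions are disjoint and connected, so their incidences with pseudodisks have a planar support~\cite{RR}. Planar supports are usually used to analyze local search~\cite{MR}. Here they show that the graph of interactions can be broken into bounded parts.

\subsection{Lower bound for Subset TSP}

A tour, unlike a tree, can gain from a specific edge that runs underneath a large clique. We place small terminals in a horizontal strip. Huge disks below and above the strip realize two arbitrary non-crossing sets of chords. A further family of disks passes underneath the lower chords and joins the left half of the strip to the right half. This simulates a three-page book embedding, and in three pages any matching can be routed with $O(\log n)$ subdivisions per edge, as in the layouts of Dujmovi\'c and Wood~\cite{DW05}. The subdivisions account for the logarithm in Theorem~\ref{thm:hard}.

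\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and problems.} We write $N[X]$ for the closed neighborhood of $X$, and $\cc(S)$ for the number of components of $G[S]$. The weight of a path or tree is the total weight of its vertices. As in~\cite{KM26}, a solution of Steiner Tree is a connected vertex set containing $T$, and a solution of Subset TSP is a closed walk through $T$, whose length is its number of edges.

The Dreyfus--Wagner algorithm~\cite{DW71}, which works equally for vertex weights, finds a minimum-weight connected superset of every subset of a given set $Q$ in total time $2^{O(|Q|)}n^{O(1)}$.

\paragraph*{String graphs and pseudodisks.} A \emph{string graph} is an intersection graph of path-connected sets in the plane. Equivalently, its vertices can be assigned connected vertex sets of a planar graph so that two vertices are adjacent exactly when their sets meet. The class contains all planar graphs. It is closed under taking induced subgraphs, contracting connected sets, and adding adjacent twins. If the $1$-subdivision of a graph $H$ is a string graph, then $H$ is planar~\cite{Sinden}.

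A family of \emph{pseudodisks} is a family of closed Jordan regions in general position in which any two boundaries are disjoint or cross at two points. Disks form such a family after a small enlargement. We use the following special case of a theorem on non-piercing regions.

\begin{theorem}[Planar support, Raman and Ray~\cite{RR}]\label{thm:support}
Let $\mathcal B$ and $\mathcal R$ each be a finite family of pseudodisks; members of different families may cross any finite number of times. There is a planar graph on $\mathcal B$ in which, for every $R\in\mathcal R$, the members of $\mathcal B$ that meet $R$ induce a connected subgraph.
\end{theorem}

\begin{lemma}\label{lem:shatter}
Let $H$ be a string graph on $m$ vertices in which every induced subgraph on $h$ vertices has $O(h)$ edges. For every $\theta\in(0,1)$, one can delete at most $\theta m$ vertices so that every component has $O(\theta^{-3})$ vertices.
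\end{lemma}

\begin{proof}
Matou\v{s}ek~\cite{Mat} proved that a string graph with $e\geq2$ edges has a $2/3$-balanced separator of size $O(\sqrt e\log e)$. So an induced subgraph of $H$ on $h$ vertices has one of size $O(h^{2/3})$. Split every component with more than $p$ vertices recursively, charging $O(h^{-1/3})$ to each vertex of a split component of size $h$. The charges to a vertex form a geometric sum of value $O(p^{-1/3})$. Take $p=\Theta(\theta^{-3})$.
\end{proof}

\paragraph*{The two settings.} We prove Theorems~\ref{thm:disks} and~\ref{thm:weights} together. The input graph $G_0$ is connected and satisfies one of the following.
\begin{description}
\item[(D)] $G_0$ is a pseudodisk graph and all weights are $1$.
\item[(W)] $G_0$ is an $\iota$-packed string graph and all weights are positive integers.
\end{description}
Positivity is no restriction, since for $\eps\leq1/2$ we may replace each weight $x$ by $\lceil n/\eps\rceil x+1$. In setting (W), hidden constants may depend on $\iota$.

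\begin{definition}[Reduct]
A \emph{reduct} $(G,w,T)$ is obtained from an induced subgraph of $G_0$ by contracting disjoint connected sets, possibly singletons, to vertices called \emph{terminals}. These form the set $T$ and have weight $0$. All other vertices keep their weights.
\end{definition}

Every reduct is a string graph. The next observation follows by choosing one vertex of $G_0$ from each of the sets.

\begin{observation}\label{obs:packing}
In setting (W), let $v$ be a non-terminal of a reduct. Consider disjoint, pairwise non-adjacent vertex sets, each adjacent to $v$ or to a non-terminal neighbor of $v$. There are at most $\iota$ of them.
\end{observation}

For a forest $F$, put $\ell(F)=\sum_{uv\in E(F)}\max\{w(u),w(v)\}$.

\begin{lemma}\label{lem:forest}
There is a constant $\kappa$ such that for every vertex set $S$ of a reduct, $G[S]$ has a spanning forest $F$ with $\cc(S)$ trees and $\ell(F)\leq\kappa\,(w(S)+|S\cap T|)$.
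\end{lemma}

\begin{proof}
In setting (D), every forest has $\ell(F)\leq|S|=w(S)+|S\cap T|$. In setting (W), take a depth-first search forest. The children of a vertex are pairwise non-adjacent, so non-terminals have degree at most $\iota+1$. Hence $\ell(F)\leq(\iota+1)w(S)$.
\end{proof}

\section{Reducing to a penalty problem}\label{sec:scales}

Given a reduct and a \emph{penalty} $\lambda$, define
\[
\cost(S)=w(S)+\lambda\,\cc(S),\qquad \opt(G,T)=\min_{S\supseteq T}\cost(S).
\]
Note that $\cost(S\cup S')\leq\cost(S)+\cost(S')$ and $\opt(G,T)\leq\lambda|T|$. The following theorem is proved in Sections~\ref{sec:pieces}--\ref{sec:groups}.

\begin{theorem}[Additive scheme for the penalty problem]\label{thm:core}
Let $(G,w,T)$ be a reduct, let $\lambda$ be a positive integer with $w(v)\leq\lambda$ for all $v$, let $\delta\in(0,1/2]$, and let $s$ be a positive integer. We can compute a set $S\supseteq T$ with
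\[
\cost(S)\leq\opt(G,T)+O(\delta)\lambda|T|+|T|/s .
\]
The running time is $2^{(1/\delta)^{O(s)}}n^{O(1)}$ in setting (D) and $2^{(1/\delta)^{O(1)}}n^{O(1)}$ in setting (W).
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:disks} and~\ref{thm:weights}]
Let $O$ be an optimal Steiner tree of $(G_0,T)$, and let $\OPT\geq|T|$ be its weight. Let $w$ be the weight function with the weights of terminals changed to $0$. It suffices to find a solution of $w$-weight at most $w(O)+O(\eps)\OPT$. By Lemma~\ref{lem:forest}, $O$ has a spanning tree $F$ with $\ell(F)\leq\kappa\,\OPT$. Put $s=\lceil1/\eps\rceil$, $\Delta=2^s$, and $\delta=1/\Delta$.

\emph{Choosing thresholds.} Let $f(v)$ be the minimum weight of a path from $T$ to $v$. Adjacent vertices satisfy $|f(u)-f(v)|\leq\max\{w(u),w(v)\}$. Let $\mu(r)$ be the number of edges $uv$ of $F$ with $f(u)\leq r<f(v)$. Then $\int_0^\infty\mu(r)\,dr\leq\ell(F)$. For $\rho\in[1,\Delta)$ and $j\geq-1$ put $r_j=\rho\Delta^j$. We have
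\[
\int_1^\Delta\sum_{j\geq-1}r_j\mu(r_j)\,\frac{d\rho}{\rho}=\int_{1/\Delta}^\infty\mu(r)\,dr\leq\kappa\,\OPT
\quad\text{and}\quad \int_1^\Delta\frac{d\rho}{\rho}=\ln\Delta .
\]
Thus some $\rho$ satisfies
\begin{equation}\label{eq:thresholds}
\sum_{j\geq-1}r_j\mu(r_j)=O(\eps)\OPT .
\end{equation}
Decreasing $\rho$ until $\rho=1$ or some $r_j$ is a value of $f$ changes no $\mu(r_j)$ and preserves~\eqref{eq:thresholds}. This leaves at most $n+1$ candidates for $\rho$. We try them all and keep the best result.

\emph{One instance per scale.} Let $V_j=\{v: f(v)\leq r_j\}$, so $V_{-1}=T$. Let $T_j$ be the set of components of $G_0[V_j]$. Each vertex of such a component is joined to a terminal by a path of weight at most $r_j$ inside the component. Let $J$ be the first index with $|T_J|=1$; it is polynomially bounded.

For $-1\leq j<J$, let $G_j$ be $G_0[V_{j+1}]$ with the members of $T_j$ contracted to terminals, and use the penalty $\lambda_j=2\lfloor r_{j+1}\rfloor$. This is a reduct whose weights are at most $\lambda_j$. The tree $F$ meets every member of $T_j$ and must leave it, so
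\begin{equation}\label{eq:Tj}
|T_j|\leq\mu(r_j).
\end{equation}
The forest $F[O\cap V_{j+1}]$ has at most $\mu(r_{j+1})+1$ components. Writing $O_j=O\cap(V_{j+1}\setminus V_j)$, the set $T_j\cup O_j$ shows that $\opt(G_j,T_j)\leq w(O_j)+\lambda_j(\mu(r_{j+1})+1)$. Since $\delta\lambda_j\leq2r_j$, Theorem~\ref{thm:core} gives a set $S_j\supseteq T_j$ with
\begin{equation}\label{eq:Sj}
w(S_j)+\lambda_j(\cc(S_j)-1)\leq w(O_j)+2r_{j+1}\mu(r_{j+1})+O(r_j|T_j|)+|T_j|/s .
\end{equation}

\emph{Assembling the tree.} We grow a set $A\subseteq V(G_0)$, starting from $A=T$. Before step $j$, any two terminals in the same member of $T_j$ are connected in $G_0[A]$. This holds for $j=-1$.

In step $j$, first add $S_j\setminus T_j$ to $A$. Consider the bipartite adjacency graph between $T_j$ and the components of $G_j[S_j\setminus T_j]$. Choose a minimal set of its edges that connects the same pairs of members of $T_j$. These edges form a forest with all leaves in $T_j$, so there are at most $2|T_j|$ of them. For each chosen edge, between a component $K$ and $C\in T_j$, take a vertex of $C$ adjacent to $K$ and add its path to a terminal of $C$. These paths weigh at most $2r_j|T_j|$ in total. The terminals of $G_0$ now lie in at most $\cc(S_j)$ components of $G_0[A]$.

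Assign to each vertex a nearest terminal, with every terminal assigned to itself. Suppose that two terminals in one member of $T_{j+1}$ are not yet connected. A path between them in $G_0[V_{j+1}]$ has two consecutive vertices whose assigned terminals lie in different components of $G_0[A]$. Adding the paths from these two vertices to their terminals merges the components at cost at most $\lambda_j$. After at most $\cc(S_j)-1$ such merges, the invariant holds for $j+1$.

At the end, one component of $G_0[A]$ contains $T$, and we output it. The sets $O_j$ are disjoint. The last term of~\eqref{eq:Sj} is at most $\eps\,\OPT$ for $j=-1$, and at most $r_j|T_j|$ for $j\geq0$. Summing~\eqref{eq:Sj} and using~\eqref{eq:Tj} and~\eqref{eq:thresholds}, we get
\[
w(A)\leq w(O)+\eps\,\OPT+O\Big(\sum_j r_j\mu(r_j)\Big)\leq w(O)+O(\eps)\OPT .
\]
Substituting $\delta=2^{-s}$ in Theorem~\ref{thm:core} and rescaling $\eps$ gives the running times.
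\end{proof}

\section{Cutting a string graph into small pieces}\label{sec:pieces}

We now begin the proof of Theorem~\ref{thm:core}. Components of $G$ can be solved separately, so assume that $G$ is connected.

The first lemma is the analog for string graphs of the path separators of planar graphs~\cite{LT,Thorup}. Such separators are known for unit disk graphs~\cite{YXD}, and closed neighborhoods of paths serve as separators of string graphs in~\cite{CCTZ}. We include a proof of the form we need.

\begin{lemma}[Three-path separator]\label{lem:threepaths}
Let $G$ be a connected string graph, let $z\in V(G)$, and fix a $z$--$v$ path $P_v$ for every vertex $v$. For every $R\subseteq V(G)$ there are vertices $v_1,v_2,v_3$ such that each component of $G-N[P_{v_1}\cup P_{v_2}\cup P_{v_3}]$ contains at most $|R|/2$ vertices of $R$.
\end{lemma}

\begin{proof}
Represent $G$ by connected vertex sets $A_v$ covering a simple plane graph $\Pi$ with at least four vertices. Adding edges, we may assume that $\Pi$ is a triangulation. Fix a vertex $o\in A_z$ and a face $\phi_0$. For each vertex $x$ of $\Pi$, choose $v(x)$ with $x\in A_{v(x)}$, and choose an $o$--$x$ walk $W_x$ inside $\bigcup_{u\in P_{v(x)}}A_u$.

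Suppose that the lemma fails. Then for each edge or face $\sigma$ of $\Pi$, the graph $G-N[\bigcup_{x\in\sigma}P_{v(x)}]$ has a unique component with more than half of $R$. Let $K_\sigma$ be the union of the sets $A_u$ over this component. It is connected in $\Pi$ and avoids $W_x$ for all $x\in\sigma$. If $e$ is an edge of a face $\phi$, then $K_\phi\subseteq K_e$.

For an edge $e=xy$, let $Z_e$ be the sum modulo $2$ of $W_x$, $e$, and $W_y$. All degrees in $Z_e$ are even. Hence there is a unique coloring $\chi_e$ of the faces by $\mathbb F_2$ that changes exactly across the edges of $Z_e$ and has $\chi_e(\phi_0)=0$. It is constant on the faces incident to $K_e$; call this value $b_e$.

Let $\phi$ be a face with edges $e_1,e_2,e_3$. The sum $Z_{e_1}+Z_{e_2}+Z_{e_3}$ is the boundary of $\phi$. So on all faces other than $\phi$, the function $\chi_{e_1}+\chi_{e_2}+\chi_{e_3}$ equals $1$ if $\phi=\phi_0$, and $0$ otherwise. A face incident to $K_\phi$ is different from $\phi$. Evaluating there shows that $b_{e_1}+b_{e_2}+b_{e_3}=1$ exactly when $\phi=\phi_0$. Summing over all faces counts each edge twice and gives $0=1$, a contradiction.
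\end{proof}

For the rest of the proof of Theorem~\ref{thm:core}, put $k=\lceil1/\delta^2\rceil$.

\begin{lemma}\label{lem:pieces}
In polynomial time we can compute at most $n$ partitions of $V(G)$ into \emph{slices}, and a set $X_U\subseteq V(G)$ for each slice $U$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item One of the partitions satisfies $\sum_U\opt(G[U],T\cap U)\leq\opt(G,T)+O(\delta)\lambda|T|$.
\item $\cost(X_U)=O(\delta)\lambda|T\cap U|$.
\item Every component of $G[U]-N[X_U]$ contains at most $k$ terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $z$. Let $P_v$ be a minimum-weight $z$--$v$ path and let $g(v)$ be its weight. Put $L=\lceil\lambda/\delta\rceil$. An offset $a\in\{0,\dots,L-1\}$ defines the slices $\{v: a+iL\leq g(v)<a+(i+1)L\}$ for $i\in\mathbb Z$. Every such partition arises from an offset of the form $g(v)\bmod L$, so there are at most $n$ of them.

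Let $S$ attain $\opt(G,T)\leq\lambda|T|$. Lemma~\ref{lem:forest} gives a spanning forest $F$ of $G[S]$ with $\ell(F)\leq2\kappa\lambda|T|$. For a random offset, an edge $uv$ joins different slices with probability at most $\max\{w(u),w(v)\}/L$. So for some offset at most $2\kappa\delta|T|$ edges of $F$ do. Deleting one of them adds one component, which proves (i).

Fix a slice $U=\{v:b\leq g(v)<b+L\}$. Let $P'_v$ be the part of $P_v$ on which $b-\lambda\leq g<b+L+\lambda$. It is empty or a subpath of weight at most $L+3\lambda$, and $N[P'_v]\cap U=N[P_v]\cap U$. Start with $X_U=\emptyset$. While a component $K$ of $G[U]-N[X_U]$ has more than $k$ terminals, apply Lemma~\ref{lem:threepaths} with $R=T\cap K$, finding the three vertices by exhaustive search. Add $P'_{v_1},P'_{v_2},P'_{v_3}$ to $X_U$. At termination (iii) holds.

Two of the sets $R$ used are either disjoint, or the later is contained in the earlier and has at most half its size. Hence the sets with size in $(2^hk,2^{h+1}k]$ are pairwise disjoint, and there are at most $\sum_{h\geq0}|T\cap U|/(2^hk)=2|T\cap U|/k$ rounds. Each round increases $\cost(X_U)$ by at most $3L+12\lambda=O(\lambda/\delta)$. This proves (ii).
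\end{proof}

\section{Sparsifying the facilities}\label{sec:sparse}

Fix a slice $U$, and put $t=|T\cap U|$ and $X=X_U$. In this section and the next, we work in the graph $G[U\cup X]$ and call it $G$. The set $X$ will grow. Whenever a terminal is adjacent to $X$, we add it to $X$; this does not increase $\cost(X)$.

A \emph{facility} is a vertex of $N[X]\setminus X$. Facilities are non-terminals and have positive weight. A \emph{piece} is a component of $G-N[X]$. Every piece has at most $k$ terminals, and these together form the set $T^\circ=(T\cap U)\setminus X$. We measure costs with $X$ free of charge:
\begin{align*}
\cost_X(S)&=w(S\setminus X)+\lambda\cdot\#\{\text{components of }G[S\cup X]\text{ disjoint from }X\},\\
c_X(Q)&=\min_{S\supseteq Q}\cost_X(S).
\end{align*}
The function $c_X(Q)$ is integer-valued. It is monotone and subadditive in $Q$, and it does not increase when $X$ grows. For a set $Q$ of terminals it is at most $\lambda|Q|$. Moreover,
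\begin{equation}\label{eq:free}
c_X(T^\circ)\leq\opt(G[U],T\cap U)\qquad\text{and}\qquad\cost(S\cup X)\leq\cost_X(S)+\cost(X).
\end{equation}

\subsection{Extremal families}

A \emph{cluster} is a rooted tree $C$ in $G-X$. Its \emph{price} is $w(C)$ if its root is a facility, and $w(C)+\lambda$ otherwise. A \emph{family} for $Q\subseteq T^\circ$ is a partition of $Q$ into nonempty parts $R$, with a cluster containing each part. The clusters may overlap.

The minimum total price of a family is $c_X(Q)$. Indeed, the components of $G[S\setminus X]$ can be rooted to give a family of price at most $\cost_X(S)$, and the union of the clusters of a family has $\cost_X$ at most the total price. In particular, the Dreyfus--Wagner algorithm and a dynamic program over subsets compute $c_X(Q)$, with an optimal set, in time $2^{O(|Q|)}n^{O(1)}$.

A family is \emph{extremal} if it minimizes the total price, then maximizes the number of parts, and then minimizes the total size of its clusters. For a part $R$ with cluster $C$ and a vertex $u$ of $C$, let $C_u$ be the subtree rooted at $u$, and let $R_u=R\cap V(C_u)$. In an extremal family $R_u\neq\emptyset$, since otherwise $C_u$ could be deleted.

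\begin{lemma}\label{lem:extremal}
Let $C$ be a cluster of an extremal family. No vertex of $C$ other than the root is a facility. If $u\in V(C)$ is not a facility, then $C_u$ lies in one piece and $w(C_u)<c_X(R_u)$.
\end{lemma}

\begin{proof}
Let $u$ be any vertex of $C$, except that $u$ is not the root if the root is a facility. Suppose that $c_X(R_u)\leq w(C_u)$. The price of $C$ exceeds $w(C_u)$, because it includes the penalty or the weight of the root facility. So if $R_u=R$, replacing $C$ by an optimal family for $R$ lowers the price. If $R_u\neq R$, we keep $C-C_u$ for $R\setminus R_u$ and add an optimal family for $R_u$. This gives more parts at no greater price. Both cases contradict extremality, so $w(C_u)<c_X(R_u)$.

If such a vertex $u$ were a facility, then $C_u$ would be a cluster of price $w(C_u)$ containing $R_u$, contradicting this inequality. Hence $C_u$ contains no facility and lies in one piece.
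\end{proof}

\subsection{Connectors and units}

We will choose a set $W$ of non-terminals outside $X$ that includes all facilities. Its members are called \emph{connectors}. A \emph{unit} is a component of $G-X-W$ that contains a terminal. Every unit lies in a piece, so it has at most $k$ terminals. A subset of $T^\circ$ is \emph{local} if it lies in one unit, or in the union of the units adjacent to one connector.

Put $q=\lceil sk^s/\delta\rceil$ in setting (D), and $q=\iota$ in setting (W).

\begin{lemma}[Sparsification]\label{lem:sparse}
We can enlarge $X$, increasing $\cost(X)$ by at most $\delta\lambda t$, and then compute a set of connectors such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every connector is adjacent to at most $q$ units.
\item Every $Q\subseteq T^\circ$ has a partition $\mathcal L$ into local sets with $\sum_{R\in\mathcal L}c_X(R)\leq c_X(Q)+|Q|/s$.
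\end{enumerate}
The running time is $q^{O(1)}n^{O(1)}$.
\end{lemma}

\begin{proof}
In setting (W), leave $X$ unchanged and let the connectors be the facilities. Observation~\ref{obs:packing} gives (i). By Lemma~\ref{lem:extremal}, the parts of an extremal family for $Q$ are local, which gives (ii). From now on we are in setting (D).

\emph{Buying facilities.} Let $\cQ$ be the collection of all nonempty sets of at most $s$ terminals that lie in a common piece. We fix $\cQ$ before $X$ changes; it has at most $k^st$ members. Consider the potential
\[
\Phi(X)=\sum_{Q\in\cQ}c_X(Q)\leq s\lambda k^st .
\]
While there is a facility $v$ with $\Phi(X\cup\{v\})\leq\Phi(X)-q$, add it to $X$, together with any terminals that become adjacent to $X$. There are at most $s\lambda k^st/q\leq\delta\lambda t$ rounds. Each adds weight $1$ and creates no new component of $G[X]$. Pieces only shrink during this process. Below, facilities and pieces refer to the final $X$.

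Call a vertex \emph{active} if it belongs to a connected set $K\subseteq V(G)\setminus N[X]$ such that, for some $Q\in\cQ$,
\begin{equation}\label{eq:active}
Q\subseteq K\quad\text{and}\quad w(K)<c_X(Q).
\end{equation}
Every terminal $x\in T^\circ$ is active, as witnessed by $K=Q=\{x\}$. Call a vertex outside $N[X]$ \emph{critical} if it is adjacent to a facility and is not active. The connectors are the facilities and the critical vertices. All of them are non-terminals. The potential and the active vertices can be computed with the Dreyfus--Wagner algorithm on sets of size at most $s+1$, which gives the running time.

\emph{Proof of (i).} A critical vertex is adjacent only to units in its own piece, and there are at most $k\leq q$ of those. Suppose that a facility $v$ is adjacent to a vertex $u$ of a unit $Y$. As $u$ is not critical, it is active; let $K$ and $Q$ be as in~\eqref{eq:active}. All vertices of $K$ are active, so $K$ contains no connector, and $Q\subseteq K\subseteq Y$. Since $K$ is adjacent to $v$,
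\[
c_{X\cup\{v\}}(Q)\leq w(K)\leq c_X(Q)-1 .
\]
Different units give different sets $Q$, and no term of $\Phi$ increases when $v$ is added. Since $v$ was not bought, it is adjacent to fewer than $q$ units.

\emph{Proof of (ii).} We use induction on $|Q|$. Take an extremal family for $Q$. If no cluster contains a critical vertex, then by Lemma~\ref{lem:extremal} only roots can be connectors. All parts are then local and we are done.

Otherwise, choose a critical vertex $u$ of a cluster $C$ that has no critical proper descendant. The subtrees of the children of $u$ contain terminals and no connectors. Each of them therefore lies in a unit adjacent to $u$, and $R_u$ is local. We claim that $|R_u|>s$. If not, then Lemma~\ref{lem:extremal} shows that $R_u\in\cQ$ and $w(C_u)<c_X(R_u)$. This makes $u$ active, a contradiction.

Adding a facility adjacent to $u$ as a new root of $C_u$ shows that $c_X(R_u)\leq w(C_u)+1$. Deleting $C_u$ from the family shows that $c_X(Q\setminus R_u)\leq c_X(Q)-w(C_u)$. Apply the induction hypothesis to $Q\setminus R_u$ and add the part $R_u$. The resulting sum is at most
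\[
c_X(Q)+1+\frac{|Q|-|R_u|}{s}\leq c_X(Q)+\frac{|Q|}{s}.\qedhere
\]
\end{proof}

\section{Grouping the units}\label{sec:groups}

The \emph{sharing graph} $\Gamma$ has the units as vertices. Two units are adjacent in $\Gamma$ if some connector is adjacent to both.

\subsection{Separators in the sharing graph}

The next lemma is the only place where the algorithm uses the fact that connectors are pseudodisks. The sampling argument in its proof is that of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:gamma}
There is a constant $\gamma\geq1$ such that every set $\cY$ of $m$ units satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma[\cY]$ has at most $\gamma qm$ edges.
\item If all degrees in $\Gamma[\cY]$ are at most $D$, where $D\geq1$, then for every $\theta\in(0,1)$ one can delete at most $\theta m$ vertices of $\Gamma[\cY]$ so that every component has at most $\gamma(D/\theta)^3$ vertices.
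\end{enumerate}
\end{lemma}

\begin{proof}
For each edge $e$ of $\Gamma[\cY]$, fix a connector $v_e$ adjacent to both ends of $e$.

\emph{Setting (D).} Each unit corresponds to a connected union of pseudodisks of $G_0$, and these unions are pairwise disjoint. In a small neighborhood of each union, draw a polygonal tree that visits every connector meeting the union, and thicken it slightly. We obtain pairwise disjoint Jordan regions that meet exactly the same connectors as the units. Disjoint regions form a family of pseudodisks. So by Theorem~\ref{thm:support}, every set of units carries a planar graph, its \emph{support}, in which the units adjacent to any connector induce a connected subgraph.

For (i), sample each unit of $\cY$ independently with probability $1/q$. With probability at least $q^{-2}(1-1/q)^{q-2}\geq1/(3q^2)$, the sampled units adjacent to $v_e$ are exactly the ends of $e$. In that case $e$ is an edge of the support of the sample. This support has at most $3m/q$ edges in expectation, so $\Gamma[\cY]$ has at most $9qm$ edges.

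For (ii), apply Lemma~\ref{lem:shatter} to the support $H$ of $\cY$. We get a set $Z_0$ of at most $\theta m/(D+1)$ units such that the components of $H-Z_0$ have size $O((D/\theta)^3)$. Delete $Z_0$ and its neighbors in $\Gamma[\cY]$, which is at most $\theta m$ units. If an edge $e$ survives, then $v_e$ is adjacent to no unit of $Z_0$. So the ends of $e$ lie in the same component of $H-Z_0$, and (ii) follows.

\emph{Setting (W).} Form a string graph $\Gamma'$ from $G$ by keeping the units of $\cY$, each contracted to a vertex, and a separate copy of $v_e$ for each edge $e$. Copies of the same vertex are adjacent. By Observation~\ref{obs:packing}, each $v_e$ is adjacent in $\Gamma'$ to at most $\iota$ units and to at most $\iota^2$ vertices $v_{e'}$. Units are pairwise non-adjacent. Thus every induced subgraph of $\Gamma'$ on $h$ vertices has $O(h)$ edges.

For (i), choose at least a $1/(\iota^2+1)$ fraction of the edges $e$ so that their vertices $v_e$ are independent in $\Gamma'$. Sample each unit with probability $1/2$. Retain a chosen edge $e$ if the sampled units adjacent to $v_e$ are exactly its ends; this has probability at least $2^{-\iota}$. The sampled units and the retained vertices $v_e$ induce the $1$-subdivision of the graph of retained edges. That graph is therefore planar and has at most $3m$ edges. Hence $\Gamma[\cY]$ has $O(m)$ edges.

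For (ii), we now know that $\Gamma'$ has $O(m)$ vertices. By Lemma~\ref{lem:shatter}, deleting $\theta m$ of them leaves components of size $O(\theta^{-3})$. In $\Gamma[\cY]$, delete the same units, and one end of $e$ for each deleted vertex $v_e$.
\end{proof}

We turn this into an algorithm by removing nearly isolated small sets one at a time, as in~\cite{HKNO}. This needs only the graph $\Gamma$.

\begin{lemma}\label{lem:groups}
Let $m$ be the number of units and let $\eta\in(0,1/2]$. For some $p=(q/\eta)^{O(1)}$, in time $2^{p^{O(1)}}n^{O(1)}$ we can discard at most $2\eta m$ units and divide the rest into \emph{groups} of size at most $p$, with no edge of $\Gamma$ between different groups.
\end{lemma}

\begin{proof}
Put $D=\lceil2\gamma q/\eta\rceil$. Discard the units of degree more than $D$; by Lemma~\ref{lem:gamma}(i), there are at most $\eta m$ of them. Put $\theta=\eta/(2D)$ and $p=\lceil\gamma(D/\theta)^3\rceil$.

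Suppose that $m'>0$ units remain. Lemma~\ref{lem:gamma}(ii) gives a set $Z$ of at most $\theta m'$ of them whose deletion leaves components of size at most $p$. At most $D|Z|\leq\eta m'/2\leq\eta(m'-|Z|)$ edges leave these components. So there is a nonempty connected set $\cY$ of at most $p$ remaining units with at most $\eta|\cY|$ remaining neighbors outside it. We find such a set by listing the at most $mD^{O(p)}$ connected sets of size at most $p$. Make $\cY$ a group, discard its neighbors, and repeat on the rest. In total this discards at most $\eta m$ further units.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:core}}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For each slice $U$, apply Lemma~\ref{lem:sparse} and then Lemma~\ref{lem:groups} with $\eta=\delta/k$. There are at most $t$ units, each with at most $k$ terminals. So the discarded units contain at most $2\delta t$ terminals.

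Let $Q_1,Q_2,\dots$ be the terminal sets of the groups. Each has size at most $pk$. We compute an optimal set for each $c_X(Q_i)$, and let $S_U$ be the union of these sets and the discarded terminals.

Let $\mathcal L$ be the partition of $T^\circ$ given by Lemma~\ref{lem:sparse}(ii). The units that meet a local set are pairwise adjacent in $\Gamma$. Hence the terminals of a local set that are not discarded all belong to one group. By monotonicity and subadditivity,
\[
\cost_X(S_U)\leq\sum_ic_X(Q_i)+2\delta\lambda t\leq\sum_{R\in\mathcal L}c_X(R)+2\delta\lambda t\leq c_X(T^\circ)+t/s+2\delta\lambda t .
\]
Lemmas~\ref{lem:pieces}(ii) and~\ref{lem:sparse} give $\cost(X)=O(\delta)\lambda t$. So by~\eqref{eq:free}, the set $S_U\cup X$, which contains $T\cap U$, has cost at most
\[
\opt(G[U],T\cap U)+O(\delta)\lambda t+t/s .
\]
Take the union of these sets over the slices of a partition, and return the best union over all partitions. Lemma~\ref{lem:pieces}(i) gives the required bound.

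The running time is $2^{(qk/\delta)^{O(1)}}n^{O(1)}$. We have $q=(1/\delta)^{O(s)}$ in setting (D) and $q=O(1)$ in setting (W), which gives the stated bounds.
\end{proof}

\section{Lower bound for Subset TSP on disk graphs}\label{sec:lower}

This section proves Theorem~\ref{thm:hard}. We use the following form of the PCP theorem.

\begin{theorem}[Feige~\cite{Feige}]\label{thm:feige}
There is a constant $\zeta>0$ with the following property. Consider CNF formulas in which each clause has three distinct variables and each variable occurs in five clauses. It is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least a $\zeta$ fraction of the clauses.
\end{theorem}

Fix such a formula with $M$ clauses. A graph on a linearly ordered vertex set is \emph{non-crossing} if it has no edges $ab$ and $cd$ with $a<c<b<d$.

\subsection{Gadgets and links}

The gadgets are a variant of the ladders familiar from reductions to Hamiltonian Cycle. For each variable, take a cycle $v_0v_1\dots v_9$, with indices modulo $10$. Call the edge $v_iv_{i+1}$ \emph{true} if $i$ is even and \emph{false} if $i$ is odd. Give each positive occurrence of the variable its own true edge, and each negative occurrence its own false edge. For an occurrence with edge $v_iv_{i+1}$, add a path $v_i,y,y',v_{i+1}$ through two new vertices.

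Let $H$ be the disjoint union of these gadgets. It has $n_0=O(M)$ vertices. It is non-crossing if we list the gadgets one after another, each in the order $v_0,\dots,v_9$ with $y,y'$ inserted directly after $v_i$.

In a perfect matching of a gadget, each occurrence is either \emph{closed}, meaning that $yy'$ is used, or \emph{open}, meaning that $v_iy$ and $y'v_{i+1}$ are used. Replacing each open pair by the edge $v_iv_{i+1}$ gives a perfect matching of the $10$-cycle. This consists of all true edges or of all false edges, so it defines a truth value. Every open occurrence is a true literal under this value.

Next we define a perfect matching on $V(H)$, whose edges we call \emph{links}.
\begin{itemize}
\item Each gadget has the links $v_1v_9$, $v_2v_8$, $v_3v_7$, and $v_4v_6$.
\item The vertex $v_5$ of each gadget is linked to $v_0$ of the next gadget, cyclically.
\item A clause whose occurrences have the vertices $(y_1,y_1'),(y_2,y_2'),(y_3,y_3')$ has the links $y_1'y_2$, $y_2'y_3$, and $y_3'y_1$.
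\end{itemize}
If the three occurrences of a clause are closed, then its six vertices form a cycle that alternates between links and matching edges.

\begin{lemma}\label{lem:ham}
If the formula is satisfiable, then $V(H)$ has a Hamiltonian cycle that alternates between links and edges of $H$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. In each gadget take the true edges or the false edges, according to the value of the variable. With the links they form the path $v_0v_1v_9v_8v_2v_3v_7v_6v_4v_5$ or the path $v_0v_9v_1v_2v_8v_7v_3v_4v_6v_5$. The links between gadgets join these paths into one cycle.

For each clause choose one true occurrence, say the first. Its edge $v_iv_{i+1}$ lies on the cycle, and we replace it by the path $v_i,y_1,y_3',y_3,y_2',y_2,y_1',v_{i+1}$.
\end{proof}

\subsection{Routing the links through three pages}

Number the vertices of $H$ from $0$ to $n_0-1$ so that linked vertices have consecutive numbers, and put $h=\lceil\log_2n_0\rceil$. We create consecutive blocks $B_0,\dots,B_{2h}$ of \emph{sites}. Block $B_i$ has one copy $u^i$ of each vertex $u$ of $H$. Altogether there are $m=(2h+1)n_0=O(M\log M)$ sites, which we identify with $1,\dots,m$.

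The orders within the blocks carry out radix sort. Block $B_0$ has the non-crossing order of $H$. For $i=0,\dots,h-1$, block $B_{2i+1}$ lists first the vertices whose $i$th bit is $1$ and then those whose $i$th bit is $0$, each class in the reverse of its order in $B_{2i}$. Block $B_{2i+2}$ is the reverse of $B_{2i+1}$. Thus $B_{2i+2}$ is the stable sort of $B_{2i}$ by the $i$th bit, where bit $0$ is the least significant. Block $B_{2h}$ is therefore sorted.

We define two sets of edges on the sites.
\begin{itemize}
\item The \emph{left edges} are $u^{2i}u^{2i+1}$ for all $u$ and $0\leq i<h$, and $u^{2h}v^{2h}$ for each link $uv$.
\item The \emph{right edges} are $u^{2i+1}u^{2i+2}$ for all $u$ and $0\leq i<h$, and $u^0v^0$ for each edge $uv$ of $H$.
\end{itemize}
The right edges form a non-crossing graph. The left edges split into two non-crossing graphs $E_0$ and $E_1$: put $u^{2i}u^{2i+1}$ in $E_b$, where $b$ is the $i$th bit of $u$, and put the edges inside $B_{2h}$ in $E_0$. In each case, the edges between two given blocks are nested, and different stages occupy disjoint intervals.

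Every site has exactly one left edge, and every site outside $B_0$ has exactly one right edge. For each link $uv$, these edges form an alternating path from $u^0$ to $v^0$ through all copies of $u$ and $v$. It begins and ends with a left edge. We call it the \emph{wire} of the link.

\subsection{Realization by disks}

The following lemma is an explicit form of the fact that outerplanar graphs occur in Delaunay triangulations~\cite{Dillencourt}.

\begin{lemma}\label{lem:chords}
Let $E$ be a non-crossing graph on a finite set $I$ of integers. In polynomial time we can compute integers $h_x$ for $x\in I$, and integer quadratics $\varphi_e$ for the edges $e$ of $E$, with the following properties. Each $\varphi_e$ has negative leading coefficient and is negative everywhere. Moreover, $\varphi_e(x)=h_x$ if $x$ is an end of $e$, and $\varphi_e(x)\leq h_x-1$ for all other $x\in I$.
\end{lemma}

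\begin{proof}
For an edge $f=ab$, put $\psi_f(x)=(x-a)(x-b)$. For distinct edges $e$ and $f$, the non-crossing property gives a sign $\sigma_{ef}\in\{-1,1\}$ such that $\sigma_{ef}\psi_f\geq0$ at both ends of $e$. Let $K$ be an integer larger than the sum of the absolute values of all coefficients of all $\psi_f$. Put
\[
h_x=\sum_f|\psi_f(x)|-K(x^2+1),\qquad\varphi_e(x)=\sum_{f\neq e}\sigma_{ef}\psi_f(x)-K(x^2+1).
\]
The choice of $K$ gives the two negativity conditions. We have $h_x=\varphi_e(x)$ at the ends of $e$, and $h_x-\varphi_e(x)\geq|\psi_e(x)|\geq1$ at all other $x\in I$.
\end{proof}

For each site $j$ and each sign, we create three closed disks:
\begin{itemize}
\item a \emph{port} $p_j^\pm$ with center $(\pm(8^j+1),1)$ and radius $1$, which will be perturbed slightly;
\item a \emph{stub} $s_j^\pm$ with center $(\pm8^j,1)$ and radius $1$;
\item a \emph{bridge} $b_j^\pm$ with center $(\pm8^j,-8^j)$ and radius $8^j$.
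\end{itemize}
The terminals are the $4m$ ports and stubs.

Each stub overlaps its port and is tangent to its bridge. Two disks tangent to the $x$-axis from below at $x$ and $x'$, with radii $r$ and $r'$, intersect exactly when $(x-x')^2\leq4rr'$. So $b_j^-$ and $b_j^+$ are tangent, and all other pairs of bridges are disjoint. Thus the disks created so far induce exactly the disjoint paths
\[
p_j^-,\ s_j^-,\ b_j^-,\ b_j^+,\ s_j^+,\ p_j^+ .
\]

We regard a left edge $ij$ as the pair of ports $p_i^-p_j^-$, and a right edge $ij$ as the pair $p_i^+p_j^+$. Order the ports by their $x$-coordinates. The \emph{lower page} consists of $E_0$ and the right edges, and the \emph{upper page} consists of $E_1$. Both are non-crossing graphs on the ports. Apply Lemma~\ref{lem:chords} to each, obtaining numbers $h_x$ for the lower page and $h'_x$ for the upper page.

Let $\eta>0$ be small. Replace the port at coordinate $x$ by the disk whose lowest and highest points are
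\[
\big(x,\ \eta(h_x-\tfrac12)\big)\qquad\text{and}\qquad\big(x,\ 2-\eta(h'_x-\tfrac12)\big).
\]
For an edge $e$ of the lower page, write $\varphi_e(x)=\varphi_e(x_e)-\alpha_e(x-x_e)^2$. Add a \emph{chord disk} $D_e$ with radius $R=1/(2\eta\alpha_e)$ and highest point $(x_e,\eta\varphi_e(x_e))$. For the upper page do the same, and reflect the disks in the line $y=1$.

\begin{lemma}\label{lem:disks}
We can choose a rational $\eta$ with polynomially many bits so that the ports, stubs, and bridges still induce the paths above, and the only terminals met by a chord disk $D_e$ are the two ports of $e$.
\end{lemma}

\begin{proof}
All numbers used have polynomially many bits. The unperturbed ports overlap their stubs and are at distance at least $2^{-\poly(m)}$ from the other ports, the other stubs, and the bridges. So the first claim holds for small $\eta$. Chord disks avoid the strip $0\leq y\leq2$, so they miss the stubs.

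By symmetry, consider an edge $e$ of the lower page. Let the port at coordinate $x$ have radius $r=1+O(\eta)$, and put $d=\eta(h_x-\frac12-\varphi_e(x_e))$. The centers of the port and of $D_e$ differ by $x-x_e$ horizontally and by $r+R+d$ vertically. So the disks intersect exactly when
\[
(x-x_e)^2+2(r+R)d+d^2\leq0 .
\]
The left-hand side equals $(h_x-\frac12-\varphi_e(x))/\alpha_e+O(\eta)$, where the hidden factor is $2^{\poly(m)}$. The main term is $-1/(2\alpha_e)$ if the port is an end of $e$, and at least $1/(2\alpha_e)$ otherwise. A suitable $\eta=2^{-\poly(m)}$ therefore works.
\end{proof}

Chord disks may meet each other and the bridges; the argument below is not affected by this.

\subsection{Finishing the proof of Theorem~\ref{thm:hard}}

Give each port the value $\pi=1$ and each stub the value $\pi=3/2$. The \emph{slack} of two distinct terminals $u,v$ is $\dist(u,v)-\pi(u)-\pi(v)$.

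\begin{lemma}\label{lem:slack}
The $2m$ pairs $p_j^\pm s_j^\pm$ have slack $-3/2$. The pairs $s_j^-s_j^+$, the left edges, and the right edges have slack $0$. Every other pair has slack at least $1/2$.
\end{lemma}

\begin{proof}
The neighbors of a stub are its port and its bridge. The neighbors of a port are its stub and the chord disks of its edges. It follows that the listed pairs are at distances $1$, $3$, and $2$, respectively. Two ports that do not form an edge are non-adjacent and have no common neighbor, so their distance is at least $3$. The same holds for a stub and a port other than its own. Finally, the neighborhoods of two stubs of different sites are disjoint and have no edge between them, so these stubs are at distance at least $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the formula is satisfiable. Replace each link of the cycle in Lemma~\ref{lem:ham} by its wire. This gives a Hamiltonian cycle on the sites that alternates between left and right edges. Traverse each site by its path of length $5$, and each of the $m$ edges of the cycle through its chord disk, at length $2$. We obtain a closed walk of length $7m$ through all terminals.

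Conversely, consider a closed walk of length $7m+\xi$ through all terminals. Order the terminals cyclically by their first visits, and call consecutive pairs \emph{steps}. Let $a$ be the number of pairs $p_j^\pm s_j^\pm$ that are not steps, and let $b$ be the number of steps with positive slack. The values $\pi$ sum to $5m$, so Lemma~\ref{lem:slack} gives
\[
7m+\xi\geq10m-\tfrac32(2m-a)+\tfrac12b=7m+\tfrac32a+\tfrac12b .
\]
Call a site \emph{clean} if both of its port--stub pairs are steps and none of its four terminals is in a step of positive slack. At most $a+2b\leq4\xi$ sites are not clean. At a clean site $j$, the cyclic order contains $p_j^-,s_j^-,s_j^+,p_j^+$ consecutively. The other step at $p_j^-$ is a left edge, and the other step at $p_j^+$ is a right edge.

Call a variable clean if all copies of all vertices of its gadget are clean. At most $4\xi$ variables are not clean. For a clean variable, the steps that are right edges inside $B_0$ form a perfect matching of its gadget, and this defines its truth value. Assign the other variables arbitrarily.

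Suppose that a clause with three clean variables is false. Then its three occurrences are closed. All sites on the wires of its three links are clean, so all edges of these wires are steps. The steps therefore contain a cycle that visits only the sites of the six vertices of this clause. This is impossible, since the steps form one cycle through all terminals. So every false clause contains a variable that is not clean, and at most $20\xi$ clauses are false.

By Theorem~\ref{thm:feige}, it is NP-hard to distinguish optimum at most $7m$ from optimum at least $7m+\zeta M/20$. Since $m=O(M\log M)$ and the instance has size $n\geq M$, the ratio of these two values is $1+\Omega(1/\log n)$.
\end{proof}

\end{document}
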